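\documentclass[12pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Br}{\mathrm{Br}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{thm}

\begin{document}

\begin{center}
{\Large\bf Cartan invariants of 2-blocks with abelian defect groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\noindent\small{\bf Abstract} R. Brauer asked whether the Cartan invariants of a block are at most the order of a defect group $D$. We prove that, for an abelian 2-group $D$, this holds for all blocks with defect group $D$ if and only if $D$ has at most four cyclic factors of order 2. For every abelian 2-group $D$ we obtain the bound $|D|^{11/8}$. It follows from a sharp bound for the largest eigenvalue of the Cartan matrix.}

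\section{Introduction}

All groups in this paper are finite, and blocks are taken over an algebraically closed field $k$ of characteristic $p>0$. For a block $b$ with defect group $D$, we write $C_b=(c_{\varphi\psi})_{\varphi,\psi\in\IBr(b)}$ for the Cartan matrix and $\rho(b)$ for its largest eigenvalue. Since $C_b$ is positive definite, no Cartan invariant of $b$ exceeds $\rho(b)$.

Brauer asked whether $c_{\varphi\psi}\leq |D|$ always holds (see \cite[Problem 22]{Br}). This is so for $p$-solvable groups \cite{F}, but Landrock \cite{La} found a counterexample in ${\rm Sz}(8)$, with $p=2$ and $D$ non-abelian. Two questions remain. For which $D$ is Brauer's bound correct, and what should replace it for the other $D$?

We consider these questions for abelian 2-groups. Denote by $m(D)$ the supremum of the Cartan invariants of all blocks with defect group $D$. Denote by $s(D)$ the number of factors of order 2 in a decomposition of $D$ into cyclic groups. Eaton, Kessar, K\"ulshammer and Sambale \cite{EKKS} proved that $m(D)$ is finite. Finiteness for every $p$-group follows from the recently announced proof of Donovan's conjecture \cite{Op}. If $s(D)=0$, then all blocks with defect group $D$ are inertial by a theorem of Zhang and Zhou \cite{ZZ}, and so $m(D)=|D|$. For some small groups $D$, the value of $m(D)$ can be read off from the Morita classifications in \cite{Er,E,EL,Ar}.

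We answer the first question for all abelian 2-groups, and give an explicit polynomial bound for the second.

\begin{thm}\label{Main}
Let $D$ be an abelian 2-group and set $s=s(D)$.

\smallskip\noindent{\bf 1.} We have $m(D)=|D|$ if and only if $s\leq 4$.

\smallskip\noindent{\bf 2.} We have $2^{\lfloor s/7\rfloor}|D|\leq m(D)\leq 2^{3s/8}|D|$. In particular, $m(D)\leq |D|^{11/8}$.
\end{thm}

We do not determine the exact growth rate of $m(D)/|D|$, and we do not treat odd primes. For the largest eigenvalue, however, we obtain the exact rate. Let $\rho_0$ be the largest eigenvalue of the Cartan matrix of the principal 2-block of the Janko group ${\rm J}_1$. We shall see that $17.35<\rho_0<17.44$.

\begin{thm}\label{Radius}
Let $b$ be a 2-block with abelian defect group $D$. Then
\[
\rho(b)\leq (\rho_0/8)^{s(D)/3}\,|D|.
\]
Whenever $3$ divides $s(D)$, equality holds for some block with defect group $D$.
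\end{thm}

The proofs depend on the classification of finite simple groups, through \cite{EKKS} and through the description of reduced blocks in \cite[Theorem 2.1]{ZZ}. The Cartan matrices of the individual groups used below are known.

\section{Cartan matrices of reduced blocks}

In this section $p$ is arbitrary. For a block $b$ with defect group $D$, set
\[
\hat C_b=(\hat c_{\varphi\psi})=C_b/|D|,\qquad \hat\rho(b)=\rho(b)/|D|.
\]
As $|D|$ is the largest elementary divisor of $C_b$, both are Morita invariants. For $\varphi\in\IBr(b)$, let $\Phi_\varphi$ be the corresponding projective indecomposable character.

We use the Perron--Frobenius theorem in the following form. The matrix $C_b$ has a positive eigenvector for $\rho(b)$. If $v$ is a positive vector with $\lambda v\leq C_bv\leq\mu v$ coordinatewise, then $\lambda\leq\rho(b)\leq\mu$. For instance, if $D$ is normal, then $\Phi_\varphi(1)=|D|\varphi(1)$ for all $\varphi\in\IBr(b)$, and hence $\hat\rho(b)=1$.

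A block $b$ of $G$ is {\it reduced} if the following two conditions hold for every normal subgroup $N$ of $G$. First, $b$ covers only one block $b_N$ of $N$. Second, if $b_N$ is nilpotent, then $N\leq \Z(G){\rm O}_p(G)$ and ${\rm O}_{p'}(N)\leq\Z(G)\cap[G,G]$. By \cite[Proposition 6.1]{AE}, every block is Morita equivalent to a reduced block with isomorphic defect groups. We write $\F(G)$ and $\F^*(G)$ for the Fitting and generalized Fitting subgroups.

\begin{thm}[{\cite[Theorem 2.1]{ZZ}}]\label{Structure}
Let $b$ be a reduced block of $G$ with an abelian defect group $D$ which is not normal in $G$. Then $G$ has normal subgroups $M$ and $L=DM$ containing $\F^*(G)$ such that $|G:L|$ and $|M:\F^*(G)|$ are prime to $p$ and $L$ normalizes every component of $G$.
\end{thm}

Let $N$ be normal in $G$, and let $c$ be a $G$-stable block of $N$ covered by a block $b$ of $G$. Denote by $T=(t_{\varphi\theta})$ the matrix of multiplicities of the characters $\theta\in\IBr(c)$ in the restrictions of the characters $\varphi\in\IBr(b)$. For the behaviour of $\rho$ under extensions of degree prime to $p$, compare the next two lemmas with \cite{KMW}.

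\begin{lem}\label{Restriction}
Keep the above notation, and assume that a defect group $D$ of $b$ is abelian. If $G/N$ is a $p'$-group, or if $G=DN$, then
\begin{equation}\label{Intertwine}
\hat C_b\,T=T\,\hat C_c.
\end{equation}
If $G=DN$, then moreover $G$ fixes every element of $\IBr(c)$.
\end{lem}

\begin{proof}
The group $D\cap N$ is a defect group of $c$ by \cite[Theorem 9.26]{N}. It therefore suffices to show that
\[
(\Phi_\varphi)_N=|D:D\cap N|\sum_{\theta\in\IBr(c)} t_{\varphi\theta}\Phi_\theta
\]
for all $\varphi\in\IBr(b)$, and to compare composition factors on the two sides. By reciprocity, the multiplicity of $\Phi_\theta$ in $(\Phi_\varphi)_N$ is the multiplicity of $\varphi$ in the induced Brauer character $\theta^G$.

If $G/N$ is a $p'$-group, then modules induced from simple $kN$-modules are semisimple. So this multiplicity is $t_{\varphi\theta}$, as required.

Suppose that $G=DN$. Each $\theta\in\IBr(c)$ lies under some $\varphi\in\IBr(b)$, and the simple module affording $\varphi$ is induced from the stabilizer $G_\theta$. By Kn\"orr's theorem \cite{Kn}, the vertices of a simple module in a block with abelian defect groups are the defect groups. Thus $G_\theta$ contains $N$ and a conjugate of $D$, and so $G_\theta=G$. As $G/N$ is a $p$-group, $\varphi$ extends $\theta$ and is the only irreducible Brauer character over $\theta$. Hence $\theta^G=|G:N|\varphi=|D:D\cap N|\varphi$.
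\end{proof}

\begin{lem}\label{Orbit-sum}
Assume that {\rm(\ref{Intertwine})} holds. Then $\hat\rho(b)=\hat\rho(c)$. If $\varphi\in\IBr(b)$ lies over $\theta\in\IBr(c)$ and $\Omega$ is the $G$-orbit of $\theta$, then
\[
\hat c_{\varphi\varphi}\leq\sum_{\eta\in\Omega}\hat c_{\eta\theta},
\]
with equality if $\varphi$ is the only element of $\IBr(b)$ over $\theta$.
\end{lem}

\begin{proof}
If $v$ is a positive eigenvector of $\hat C_c$, then $Tv$ is a positive eigenvector of $\hat C_b$ with the same eigenvalue. This proves the first assertion. By Clifford's theorem, $t_{\varphi\eta}$ equals $t_{\varphi\theta}$ for $\eta\in\Omega$ and is zero otherwise. So the $(\varphi,\theta)$-entry of (\ref{Intertwine}) reads
\[
\sum_{\psi\in\IBr(b)}\hat c_{\varphi\psi}t_{\psi\theta}=t_{\varphi\theta}\sum_{\eta\in\Omega}\hat c_{\eta\theta}.
\]
All terms are non-negative, and the remaining assertions follow.
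\end{proof}

If $c$ is a block of $X$ with a maximal Brauer pair $(R,f)$ and $R$ is abelian, then the hyperfocal subgroup of $c$ with respect to $(R,f)$ is $[R,\N_X(R,f)]$. The fact that it splits off from a larger abelian defect group is used in the same way in the proof of \cite[Lemma 3.4]{ZZ}. We need some control of the complement, so we include a proof.

\begin{lem}\label{Factor}
Let $X$ be normal in $K=DX$, where $D$ is an abelian $p$-group. Let $c$ be a block of $X$ which is also a block of $K$ with defect group $D$. Then $D=Q\times U$, where $Q$ is a hyperfocal subgroup of $c$ as a block of $X$ and $\C_D(X)\leq U$.
\end{lem}

\begin{proof}
Set $R=D\cap X$. Choose $c$-Brauer pairs $(R,f)\leq(D,e)$ of $K$. Since $\C_K(R)=D\,\C_X(R)$, the block $f$ is the sum of a $D$-orbit of blocks of $\C_X(R)$. Since $\Br_D(f)\neq0$, this orbit has length one. Thus $(R,f)$ is a maximal $c$-Brauer pair of $X$.

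The pair $(D,e)$ is a maximal Brauer pair for the block $f$ of $\C_K(R)$. The Frattini argument gives
\[
D\,\N_X(R,f)=\N_K(R,f)=\C_K(R)\,\N_K(D,e).
\]
Hence $Q=[R,\N_X(R,f)]$ equals $[R,E]$, where $E=\N_K(D,e)/\C_K(D)$. As $K/X$ is abelian, we have $[D,E]\leq R$. As $E$ is a $p'$-group, we have $[D,E]=[D,E,E]$. Therefore $Q=[D,E]$ and $D=Q\times\C_D(E)$. Finally, $\N_K(D,e)=D\,\N_X(D,e)$, so that $\C_D(X)\leq\C_D(E)$.
\end{proof}

Let $b$, $G$ and $D$ be as in Theorem \ref{Structure}. Let $X_1,\dots,X_n$ be the components of $G$, set $N=\F^*(G)$ and $c=b_N$, and let $c_i$ be the block of $X_i$ covered by $c$. This block is unique, because $N$ induces inner automorphisms on $X_i$. In particular, $\N_G(X_i)$ stabilizes $c_i$. Set
\[
\sigma_i=\max_{\Omega,\ \theta\in\Omega}\ \sum_{\eta\in\Omega}\hat c_{\eta\theta},
\]
where $\Omega$ runs over the orbits of $\N_G(X_i)$ on $\IBr(c_i)$. Let $I$ be the set of indices $i$ with $\hat\rho(c_i)>1$.

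\begin{prop}\label{Reduction}
With the above notation, the following hold.

\smallskip\noindent{\bf 1.} We have $\hat\rho(b)=\prod_{i=1}^n\hat\rho(c_i)$.

\smallskip\noindent{\bf 2.} If $Q_i$ is a hyperfocal subgroup of $c_i$, then $Q_1\times\dots\times Q_n$ is isomorphic to a direct factor of $D$.

\smallskip\noindent{\bf 3.} The index of $\N_G(X_i)$ in $G$ is prime to $p$, and $\N_G(X_i)$ induces a $p'$-group of permutations on $\IBr(c_i)$.

\smallskip\noindent{\bf 4.} If $X_i$ is normal in $G$ for all $i\in I$, then every entry of $\hat C_b$ is at most $\prod_{i\in I}\sigma_i$.
\end{prop}

\begin{proof}
Apply Lemma \ref{Restriction} to each step of the series $N\leq M\leq L\leq G$. This shows that (\ref{Intertwine}) holds for $b$ and $c$.

Since $b$ is reduced, $\F(G)=\Z(G){\rm O}_p(G)$. This group is abelian, as ${\rm O}_p(G)\leq D$. So $N$ is the quotient of $\F(G)\times X_1\times\dots\times X_n$ by a central subgroup $W$. The block $c$ and the block of the direct product which dominates it have the same simple modules. Their Cartan matrices differ by the factor $|W|_p$, and so do the orders of their defect groups (see \cite[Theorems 9.9 and 9.10]{N}). We obtain identifications
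\begin{equation}\label{Tensor}
\IBr(c)=\prod_{i=1}^n\IBr(c_i),\qquad \hat C_c=\hat C_{c_1}\otimes\dots\otimes\hat C_{c_n},
\end{equation}
compatible with the action of $G$. Statement 1 now follows from Lemma \ref{Orbit-sum}.

The block $b_L$ has defect group $D$ and covers the $L$-stable block $c_i$. So $\Br_D(c_i)\neq 0$, and $D\cap X_i$ is a defect group of $c_i$. As $DX_i/X_i$ is a $p$-group, $c_i$ is a block of $DX_i$, with a defect group $D^*$ containing $D$. The group $D^*\cap X_i$ is a defect group of $c_i$ in $X_i$, hence equals $D\cap X_i$. Therefore $D^*=D$.

Lemma \ref{Factor} now gives, for a suitable choice of $Q_i\leq D\cap X_i$, a projection $\pi_i:D\to Q_i$ which is trivial on $\C_D(X_i)$. Distinct components commute, so $\pi_i$ is trivial on $Q_j$ for $j\neq i$. Thus $(\pi_1,\dots,\pi_n)$ is a left inverse of the multiplication map $Q_1\times\dots\times Q_n\to D$. This proves Statement 2.

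We have $L\leq\N_G(X_i)$, and $DN/N$ is a Sylow $p$-subgroup of $G/N$. The group $N$ acts trivially on $\IBr(c_i)$. So does $D$, by Lemma \ref{Restriction} applied to $DX_i$. Statement 3 follows.

For Statement 4, write $\hat C_c=A\otimes B$, where $A$ collects the factors in (\ref{Tensor}) with $i\in I$ and $B$ collects the others. The symmetric matrix $B$ is $G$-invariant, and its largest eigenvalue is at most 1. Let $\varphi\in\IBr(b)$ lie over $\theta=(\theta',\theta'')$, and let $\Omega'$ and $\Omega''$ be the $G$-orbits of $\theta'$ and $\theta''$. The orbit of $\theta$ is contained in $\Omega'\times\Omega''$. By Lemma \ref{Orbit-sum},
\[
\hat c_{\varphi\varphi}\leq\Big(\sum_{\eta\in\Omega'}A_{\eta\theta'}\Big)\Big(\sum_{\eta\in\Omega''}B_{\eta\theta''}\Big).
\]
By $G$-invariance, the second factor is the Rayleigh quotient of $B$ at the characteristic vector of $\Omega''$. So it is at most 1. The set $\Omega'$ lies in a product of $G$-orbits on the sets $\IBr(c_i)$ with $i\in I$. So the first factor is at most $\prod_{i\in I}\sigma_i$. This bounds the diagonal entries of $\hat C_b$. The other entries satisfy $\hat c_{\varphi\psi}^{\,2}\leq\hat c_{\varphi\varphi}\hat c_{\psi\psi}$.
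\end{proof}

\section{Proofs of Theorems \ref{Main} and \ref{Radius}}

From now on $p=2$. We use the following classification. The assertion on hyperfocal subgroups in Case (iii) is \cite[Proposition 2.7]{EL}; see also the proof of \cite[Lemma 3.2]{ZZ}.

\begin{thm}[{\cite[Theorem 6.1]{EKKS}}]\label{List}
A 2-block $c$ of a quasi-simple group $X$ with abelian defect group $R$ falls under at least one of the following cases.

\smallskip\noindent{\rm(i)} The block $c$ is principal, $R$ is elementary abelian, and $X/\Z(X)$ is $\SL_2(2^a)$, a Ree group ${}^2G_2(q)$ or ${\rm J}_1$.

\smallskip\noindent{\rm(ii)} The block $c$ is the non-principal block of $X={\rm Co}_3$ with $R\cong C_2^3$.

\smallskip\noindent{\rm(iii)} The block $c$ is Morita equivalent to the tensor product of a block of an abelian group and a block with Klein four defect groups. A hyperfocal subgroup of $c$ is trivial or a Klein four group.

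\smallskip\noindent{\rm(iv)} The block $c$ is covered by a nilpotent block of a group containing $X$ as a normal subgroup.
\end{thm}

Set $\kappa=(\rho_0/8)^{1/3}$.

\begin{prop}\label{Quasi-simple}
Let $c$ be a 2-block of a quasi-simple group $X$ with abelian defect groups, and assume that $\hat\rho(c)>1$.

\smallskip\noindent{\bf 1.} A hyperfocal subgroup of $c$ is elementary abelian of some rank $r\geq2$, and $\hat\rho(c)\leq\kappa^r$.

\smallskip\noindent{\bf 2.} Assume that $r\leq4$. Let $A$ be a group of automorphisms of $X$ which stabilizes $c$ and induces a group of odd order on $\IBr(c)$. Then $\sum_{\eta\in\Omega}\hat c_{\eta\theta}\leq1$ for every $A$-orbit $\Omega$ on $\IBr(c)$ and every $\theta\in\Omega$.
\end{prop}

We prepare the proof with three lemmas.

\begin{lem}\label{Covered}
In Case {\rm(iv)} of Theorem \ref{List}, we have $\hat\rho(c)\leq1$.
\end{lem}

\begin{proof}
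A nilpotent block has a single irreducible Brauer character. By Clifford's theorem, the stabilizer of $c$ in the larger group is transitive on $\IBr(c)$. So all rows of $C_c$ have the same sum, and this integer is $\rho(c)$. The rational number $|R|/\rho(c)$ is an eigenvalue of the integral matrix $|R|C_c^{-1}$. It is therefore a positive integer.
\end{proof}

\begin{lem}\label{Janko}
We have $17.35<\rho_0<17.44$, and hence $9/7<\kappa<2^{3/8}$.
\end{lem}

\begin{proof}
By \cite{LM}, the Cartan matrix of the principal 2-block of ${\rm J}_1$ is
\begin{equation}\label{J1}
\begin{pmatrix}
8&4&4&4&4\\
4&4&3&3&1\\
4&3&4&2&2\\
4&3&2&4&2\\
4&1&2&2&4
\end{pmatrix}.
\end{equation}
It sends the vector $(172,105,104,104,90)$ to $(2988,1822,1807,1807,1569)$. All five quotients of corresponding coordinates lie strictly between $17.35$ and $17.44$. Finally, $(18/7)^3<17.01$ and $2^{33/8}>17.44$.
\end{proof}

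Let $X=\SL_2(2^a)$ with $a\geq2$. For $i\in\mathbb Z/a$, let $x_i$ be the Brauer character of the $i$-th Frobenius twist of the natural module, so that $x_i^2=x_{i+1}+2$. The irreducible Brauer characters of $X$ are the products $x_S=\prod_{i\in S}x_i$ for $S\subseteq\mathbb Z/a$. The Steinberg character is ${\rm St}=x_{\mathbb Z/a}$, and the other $x_S$ form the principal block. Write $c_{SS'}$ for the Cartan invariants of this block.

\begin{lem}\label{SL2}
For the principal block $c$ of $\SL_2(2^a)$, the following hold.

\smallskip\noindent{\bf 1.} We have $\hat\rho(c)\leq(9/7)^a$.

\smallskip\noindent{\bf 2.} We have $c_{SS}=2^{a-|S|}$, and $c_{\{i\}\{j\}}=2^{a-2}$ for $i\neq j$.

\smallskip\noindent{\bf 3.} If $a=3$, then $\sum_{|S'|=|S|}c_{SS'}\leq8$ for every proper subset $S$ of $\mathbb Z/3$.
\end{lem}

\begin{proof}
Let $S$ be a proper subset of $\mathbb Z/a$, with complement $J$. By \cite{Al}, the product ${\rm St}\cdot x_J$ is the Brauer character of the projective cover of $x_S$ if $S$ is non-empty. If $S$ is empty, it is the sum of that character and ${\rm St}$. In both cases, $c_{SS'}$ is the coefficient of $x_{S'}$ in ${\rm St}\cdot x_J$.

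For $j\in J$, let $m_j\geq0$ be such that $j+1,\dots,j+m_j$ lie in $S$ and $j+m_j+1$ lies in $J$. Then $\sum_j m_j=|S|$ and $\sum_j(m_j+1)=a$. Using $x_i^2=x_{i+1}+2$ repeatedly, we get
\begin{equation}\label{Product}
{\rm St}\cdot x_J=\prod_{j\in J}x_j^2\,x_{j+1}\cdots x_{j+m_j}
=\prod_{j\in J}\Big(x_{j+m_j+1}+2\sum_{t=1}^{m_j+1}x_{j+t}\cdots x_{j+m_j}\Big),
\end{equation}
where the product for $t=m_j+1$ is empty. The factors on the right involve pairwise disjoint sets of indices. So multiplying out gives the decomposition into irreducible Brauer characters.

Set $u=4/7$, $\lambda=18/7$ and $g(m)=u+2(1+u+\dots+u^m)$. We claim that $g(m)\leq\lambda^{m+1}u^m$ for all $m\geq0$. For $m=0$ the two sides are equal. For $m=1$ they are $1274/343$ and $1296/343$. For $m\geq2$, since $\lambda u>1$, we have
\[
g(m)<u+\frac{2}{1-u}=\frac{110}{21}<\lambda^3u^2\leq\lambda^{m+1}u^m.
\]
The claim and (\ref{Product}) give
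\[
\sum_{S'}c_{SS'}u^{|S'|}\leq\prod_{j\in J}g(m_j)\leq\lambda^au^{|S|}.
\]
Hence $\rho(c)\leq\lambda^a$, which is Statement 1.

The monomial $x_S$ arises in (\ref{Product}) only by taking $t=1$ in every factor. So $c_{SS}=2^{|J|}$. For $S=\{i\}$, the right side of (\ref{Product}) is
\[
(x_{i+1}+2+2x_i)\prod_{l\neq i,\,i+1}(x_l+2),
\]
in which $x_j$ has coefficient $2^{a-2}$ for every $j\neq i$. This proves Statement 2.

Let $a=3$. By Statement 2, the sum in Statement 3 is 8 when $|S|\leq1$. For $S=\{i,i+1\}$, the right side of (\ref{Product}) is $x_{i+2}+2+2x_{i+1}+2x_ix_{i+1}$, and the sum is 2.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Quasi-simple}]
By Lemma \ref{Covered}, we are in one of Cases (i)--(iii) of Theorem \ref{List}. In Case (i) the group $X$ is simple. Indeed, the only proper covering group of a listed group is $\SL_2(5)$, and its Sylow 2-subgroups are not abelian.

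Note that $A$ preserves $\hat C_c$. If it acts trivially on $\IBr(c)$, then Statement 2 only says that the diagonal entries of $\hat C_c$ are at most 1.

Suppose that $X=\SL_2(2^a)$. The normalizer of $R$ is transitive on $R\setminus\{1\}$, so the hyperfocal subgroup is $R$ and $r=a$. Statement 1 follows from Lemmas \ref{Janko} and \ref{SL2}. If $a=2$ or $a=4$, then ${\rm Out}(X)$ is a 2-group, so $A$ acts trivially on $\IBr(c)$. If $a=3$, then $A$ preserves the degrees $x_S(1)=2^{|S|}$. In all three cases Statement 2 follows from Lemma \ref{SL2}.

Suppose that we are in Case (iii). By \cite{Er}, a block with Klein four defect groups is Morita equivalent to $kC_2^2$, to $kA_4$ or to the principal block of $A_5\cong\SL_2(4)$. The first two have normal defect groups and are excluded by the assumption $\hat\rho(c)>1$. Thus
\[
\hat C_c=\frac14\begin{pmatrix}4&2&2\\2&2&1\\2&1&2\end{pmatrix}.
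\]
In particular $c$ is not nilpotent, so $r=2$. Lemma \ref{SL2} gives $\hat\rho(c)\leq(9/7)^2<\kappa^2$. The permutations preserving this matrix form a group of order 2. So $A$ acts trivially, and Statement 2 holds.

In the remaining cases, $R\cong C_2^3$ and the inertial quotient has order 21 (for ${\rm Co}_3$, see \cite{KMN}). So $r=3$. By \cite{E}, the block $c$ is Morita equivalent to the principal block of $C_2^3\rtimes(C_7\rtimes C_3)$, of ${\rm J}_1$ or of $\SL_2(8)\rtimes C_3$. The first has a normal defect group and is excluded.

For ${\rm J}_1$ we have $\hat\rho(c)=\kappa^3$. A permutation preserving (\ref{J1}) fixes the first index and stabilizes $\{2,5\}$, so these permutations form a 2-group. Hence $A$ acts trivially, and the diagonal entries of (\ref{J1}) are at most 8.

For $\SL_2(8)\rtimes C_3$, Lemmas \ref{Restriction}, \ref{Orbit-sum} and \ref{SL2} give $\hat\rho(c)\leq(9/7)^3<\kappa^3$. The Cartan matrix is
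\[
\begin{pmatrix}
4&2&2&4&2\\
2&4&2&4&2\\
2&2&4&4&2\\
4&4&4&8&3\\
2&2&2&3&2
\end{pmatrix}.
\]
The diagonal entries are constant on $A$-orbits. So every orbit lies in $\{1,2,3\}$, $\{4\}$ or $\{5\}$. The corresponding sums in $C_c$ are at most $8$, $8$ and $2$, which proves Statement 2.
\end{proof}

\begin{lem}\label{Example}
Let $a\geq3$ be odd, and let $G_a=\SL_2(2^a)\rtimes C_a$ be the extension by the field automorphisms. Then $G_a$ has a 2-block with defect group $C_2^a$ and a Cartan invariant equal to $\frac{a+1}{4}\cdot2^a$.
\end{lem}

\begin{proof}
The group $C_a$ permutes the characters $x_i$ regularly. So $x_0$ induces to an irreducible Brauer character $\varphi$ of $G_a$, and $\varphi$ is the only one lying over $x_0$. The block of $\varphi$ covers the principal block of a normal subgroup of odd index, so it has defect group $C_2^a$. By Lemmas \ref{Restriction}, \ref{Orbit-sum} and \ref{SL2},
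\[
c_{\varphi\varphi}=2^{a-1}+(a-1)2^{a-2}=(a+1)2^{a-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Radius}]
We may assume that $b$ is a reduced block of $G$. If $D$ is normal in $G$, then $\hat\rho(b)=1$ and the bound holds. Otherwise we use the notation of Proposition \ref{Reduction}. For $i\in I$, Proposition \ref{Quasi-simple} shows that $Q_i$ is elementary abelian of rank $r_i\geq2$ and that $\hat\rho(c_i)\leq\kappa^{r_i}$. By Statement 2 of Proposition \ref{Reduction} and the Krull--Schmidt theorem,
\begin{equation}\label{Ranks}
\sum_{i\in I}r_i\leq s(D).
\end{equation}
Statement 1 of Proposition \ref{Reduction} now gives
\[
\hat\rho(b)\leq\prod_{i\in I}\hat\rho(c_i)\leq\kappa^{s(D)}.
\]
If $s(D)=3t$, write $D=C_2^{3t}\times D_0$. The principal block of ${\rm J}_1^{\,t}\times D_0$ has defect group $D$ and attains the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
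The upper bound in Statement 2 follows from Theorem \ref{Radius} and Lemma \ref{Janko}. It implies $m(D)\leq|D|^{11/8}$, because $2^s\leq|D|$. For the lower bound, set $t=\lfloor s/7\rfloor$ and write $D=C_2^{7t}\times D_0$. By Lemma \ref{Example}, the group $G_7^{\,t}\times D_0$ has a block with defect group $D$ and a Cartan invariant equal to $2^t|D|$.

We turn to Statement 1. If $s\geq5$, write $D=C_2^5\times D_1$. By Lemma \ref{Example}, the group $G_5\times D_1$ has a block with defect group $D$ and a Cartan invariant equal to $\frac32|D|$.

Finally, let $s\leq4$. The block $kD$ shows that $m(D)\geq|D|$. Let $b$ be any block with defect group $D$. We must show that the entries of $\hat C_b$ are at most 1. As before, we may assume that $b$ is a reduced block of $G$ and that $D$ is not normal in $G$.

By (\ref{Ranks}), we have $|I|\leq2$ and $r_i\leq4$ for all $i\in I$. The group $G$ permutes the components $X_i$ with $i\in I$. By Statement 3 of Proposition \ref{Reduction}, its orbits have odd length. So each of these components is normal in $G$. By the same statement, $G$ induces a group of odd order on $\IBr(c_i)$ for each $i\in I$. Proposition \ref{Quasi-simple} therefore gives $\sigma_i\leq1$ for all $i\in I$. By Statement 4 of Proposition \ref{Reduction}, every entry of $\hat C_b$ is at most 1.
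\end{proof}

\end{document}
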